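\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\fm}{\mathfrak m}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\hX}{\widehat X}

\title[Maximum additive codes and external flats]{Maximum Additive Codes in Exceptional Form Spaces and External Flats from Coxeter Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The largest size of an additive rank-metric code is now known in the spaces of rectangular, alternating, symmetric and Hermitian matrices over a finite field. We determine it in the two exceptional spaces that carry a rank function, of dimensions $16$ and $27$. The result comes from a solution of the external-flat problem for every minuscule variety of a split simple group: the largest additive subgroup missing the cone over the variety has index $q^h$, where $h$ is the Coxeter number. The same number is the exact Chevalley--Warning threshold for forms of arbitrary degrees on these varieties, and for Hermitian forms. The optimal subspaces are obtained from a Coxeter torus, uniformly in the type and in the field. We also show that the number of inequivalent maximum additive Hermitian $d$-codes of order $n$ over a fixed field is $q^{\Theta(n^3)}$ when $d=2$, and when $d=n$ is even.
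\end{abstract}

\maketitle

\section{Introduction}

Consider a finite vector space equipped with a rank function. A subset is a $d$-code if the difference of any two of its distinct elements has rank at least $d$, and the code is additive if it is a subgroup. One wants to know how large an additive $d$-code can be, and how many inequivalent codes reach that size.

For rectangular matrices the first question was answered by Delsarte \cite{Del} and Gabidulin \cite{Gab}. For alternating matrices of odd order it was answered by Delsarte and Goethals \cite{DG}, and for symmetric matrices by Schmidt \cite{Sch15,Sch20}. Schmidt also proved that an additive $d$-code in the space $\cH_n(\F_{q^2}/\F_q)$ of Hermitian matrices has at most $q^{n(n-d+1)}$ elements \cite{Sch18}. Santonastaso and Zhou \cite{SZ} completed the proof that this bound is always attained. Most recently, Santonastaso \cite{San} treated alternating matrices of even order, proving a conjecture of Cooperstein \cite{Coo}.

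Cooperstein stated his problem geometrically. A subspace is an \emph{external flat} to a projective variety if it contains no rational point of the variety, and the problem is to find the largest such subspace. For $d=2$ the variety consists of the elements of rank one and is homogeneous.

The classification of simple Jordan pairs \cite{Loos} contains, besides the classical matrix spaces and the quadratic spaces, exactly two further types with a rank function. These are the half-spin module of $D_5$, of dimension $16$ and rank $2$, and the Albert algebra of Hermitian $3\times3$ matrices over the octonions, of dimension $27$ and rank $3$. The constructions cited above use linearized or skew polynomials, which have no evident counterpart in these two spaces.

Our first purpose is to give a construction that does not refer to matrices. Let $G$ be a simply connected simple algebraic group, split over $\F_q$, with Coxeter number $h$. Let $V$ be a minuscule $G$-module, let $X\subseteq\PP(V)$ be the orbit of the highest weight line, and let $\hX\subseteq V$ be the cone over $X$. The possibilities are as follows.
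\[
\begin{array}{c|c|c|c}
G & X & \dim V & h\\ \hline
A_{n-1} & \text{Grassmannian of $k$-spaces} & \binom nk & n\\
B_n & \text{spinor variety} & 2^n & 2n\\
C_n & \text{projective space} & 2n & 2n\\
D_n & \text{hyperbolic quadric} & 2n & 2n-2\\
D_n & \text{half-spin variety} & 2^{n-1} & 2n-2\\
E_6 & \text{Cayley plane} & 27 & 12\\
E_7 & \text{Freudenthal variety} & 56 & 18
\end{array}
\]
We write $\hX^\circ(\F_q)$ for the set of nonzero $\F_q$-rational points of $\hX$.

\begin{theorem}\label{thm:main}
Let $G$, $V$ and $X$ be as above, and put $N=\dim V$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item The largest additive subgroup of $V(\F_q)$ disjoint from $\hX^\circ(\F_q)$ has order $q^{N-h}$. This order is attained by an $\F_q$-subspace.
\item Let $d_1,\dots,d_m$ be positive integers. There are forms on $V$ over $\F_q$, of degrees $d_1,\dots,d_m$, with no common zero in $\hX^\circ(\F_q)$ if and only if $d_1+\dots+d_m\ge h$.
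\item The largest additive subgroup of $\cH_N(\F_{q^2}/\F_q)$ containing no matrix $xx^*$ with $x\in\hX^\circ(\F_{q^2})$ has order $q^{N^2-h}$.
\end{enumerate}
\end{theorem}

For projective space, part (ii) is Chevalley's theorem together with its sharpness, and part (iii) is the case $d=2$ of Schmidt's bound. For the Grassmannian of $2$-spaces, part (i) is the case of minimum rank $4$ in \cite{Coo,San}. The two exceptional form spaces are covered by the following consequence.

\begin{corollary}\label{cor:exceptional}
For every prime power $q$, a maximum additive $2$-code in the half-spin module of $D_5$ has $q^8$ elements. In the split Albert algebra over $\F_q$, a maximum additive $2$-code has $q^{15}$ elements and a maximum additive $3$-code has $q^3$ elements.
\end{corollary}

The proof of Theorem~\ref{thm:main} joins two existing tools. The upper bounds come from Santonastaso's counting criterion for graded rings \cite{San}. The constructions come from Lusztig's observation \cite{Lus} that every point of a Coxeter variety is opposite to every rational Borel subgroup. What is new is that the second tool produces external flats, and that for minuscule varieties these flats exactly meet the bound given by the first. In type $A$ the construction reduces to the Moore determinant, which also underlies Gabidulin codes.

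Our second purpose concerns equivalence. Two additive Hermitian codes are equivalent if one is the image of the other under a map $A\mapsto\mu MA^\varphi M^*$, with $\mu\in\F_q^\times$, $M\in\GL_n(\F_{q^2})$ and $\varphi\in\Aut(\F_{q^2})$. The lower bounds of \cite{SZ} on the number of classes are polynomial in the field size. At the two ends of the range of even distances the true number is much larger.

\begin{theorem}\label{thm:count}
Write $q=p^e$ with $p$ prime, and let $n\ge2$. The number of inequivalent maximum additive $d$-codes in $\cH_n(\F_{q^2}/\F_q)$ is at least
\[
\frac{q^{\,e\,n(n-1)(2n-1)/3}}{2e\,q^{2n^2}}\quad\text{if }d=2,
\qquad\qquad
\frac{q^{\,e\,n^3/4}}{2e\,q^{2n^2}}\quad\text{if $d=n$ is even}.
\]
In both cases it is at most $q^{\,e\,n^3}$.
\end{theorem}

The scope of these results is limited. All of them concern additive codes or polynomial systems. They do not improve the bounds for unrestricted Hermitian codes of even minimum distance, and they do not decide whether the Delsarte--Goethals bound is attained for even order in odd characteristic. We regard these as the central remaining problems on classical form spaces, and we were unable to settle them. Theorem~\ref{thm:count} also gives no information for $4\le d\le n-2$.

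\subsection{Organization of the paper}
Section~\ref{sec:prelim} recalls the facts on flag varieties that we use and proves the counting criterion. Section~\ref{sec:construction} constructs the external flats. Section~\ref{sec:optimal} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:exceptional}. Section~\ref{sec:equivalence} proves Theorem~\ref{thm:count}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $q=p^e$ with $p$ prime.

\subsection{Coordinate rings of flag varieties}

Let $S=\F_q[z_1,\dots,z_N]$ with the standard grading, and let $I$ be a proper homogeneous ideal. The \textbf{largest shift} $b(I)$ is the largest degree of a basis element in a minimal graded free resolution of $S/I$. If $S/I$ is Cohen--Macaulay, then
\begin{equation}\label{eq:shift}
b(I)=N+a(S/I),
\end{equation}
where the $a$-invariant $a(S/I)$ is the top nonzero degree of the top local cohomology module; see \cite[Section~3.6]{BH}. Both sides of \eqref{eq:shift} are unchanged by extension of the ground field.

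We use the following theorem of Ramanan and Ramanathan; see \cite[Chapter~3]{BK}. If $Y$ is a flag variety of a semisimple group, in any characteristic, and $\cL$ is an ample line bundle on $Y$, then $\bigoplus_{k\ge0}H^0(Y,\cL^k)$ is generated in degree one and is Cohen--Macaulay.

The top local cohomology of this ring is $\bigoplus_kH^{\dim Y}(Y,\cL^k)$. If the canonical bundle of $Y$ is $\cL^{-\iota}$, Serre duality therefore shows that the $a$-invariant is $-\iota$. The Fano index of each variety in the table above is well known to be the listed value of $h$. This gives the next lemma.

\begin{lemma}\label{lem:shift}
Let $X\subseteq\PP(V)$ be minuscule, with $N=\dim V$. The ideal of $X$ has largest shift $N-h$. The ideal of the Segre image of $X\times X$ in $\PP(V\otimes V)$ has largest shift $N^2-h$.
\end{lemma}

\begin{proof}
Both embeddings are given by complete linear systems, of $\cL=\mathcal O_X(1)$ and of $\cL\boxtimes\cL$ respectively. In both cases the canonical bundle is the $(-h)$-th power of the embedding bundle. Now apply \eqref{eq:shift}.
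\end{proof}

\subsection{A counting criterion}

The next proposition and the method of its proof are due to Santonastaso \cite{San}. We include the argument in the form that we need, with auxiliary equations.

\begin{proposition}\label{prop:CW}
Let $I\subsetneq S$ be a homogeneous ideal with zero set $Z\subseteq\F_q^N$. Let $f_1,\dots,f_m\in S$ be forms of positive degrees $d_1,\dots,d_m$, where $m\ge0$. If $W\subseteq\F_q^N$ is an additive subgroup with
\[
|W|>q^{\,b(I)+d_1+\dots+d_m},
\]
then $f_1,\dots,f_m$ have a nonzero common zero in $W\cap Z$.
\end{proposition}

\begin{proof}
Let $(P_\bullet,\partial)$ be a minimal graded free resolution of $A=S/I$. By the comparison theorem, the $p$-th power map of $A$ lifts to an additive chain map $\psi$ of $P_\bullet$ that multiplies degrees by $p$ and satisfies $\psi(fy)=f^p\psi(y)$ for $f\in S$. Choose a homogeneous basis of $P_i$, with degrees $a_\alpha\le b(I)$. The matrix $M_i$ of $\psi$ on $P_i$ has its $(\beta,\alpha)$ entry homogeneous of degree $pa_\alpha-a_\beta$. The matrix of $\psi^e$ is
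\[
T_i=M_iM_i^{(p)}\cdots M_i^{(p^{e-1})},
\]
where the exponents are applied entrywise.

Fix $v\in\F_q^N$, with maximal ideal $\fm$. The map $\psi^e$ induces an $\F_q$-linear endomorphism of the complex $P_\bullet/\fm P_\bullet$, whose homology groups are $\Tor_i^S(A,S/\fm)$. On $\Tor_0=A/\fm A$ this endomorphism is the identity, so its trace is $1$ if $v\in Z$ and $0$ otherwise.

We claim that it is nilpotent on $\Tor_i$ for $i\ge1$. Let $y\in P_i$ satisfy $\partial y\in\fm P_{i-1}$. By the Artin--Rees lemma, for large $k$ we have
\[
\partial\psi^{ek}(y)\in\fm^{q^k}P_{i-1}\cap\partial P_i\subseteq\fm\,\partial P_i.
\]
Exactness of $P_\bullet$ at $P_i$ gives $\psi^{ek}(y)\in\fm P_i+\partial P_{i+1}$, which proves the claim.

The alternating sum of traces on a finite complex equals the alternating sum of traces on its homology. Hence the indicator function of $Z$ is
\begin{equation}\label{eq:indicator}
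\mathbf 1_Z(v)=\sum_i(-1)^i\,\tr\,T_i(v).
\end{equation}

Choose an $\F_p$-basis of $W$, and regard functions on $W$ as polynomials over $\F_q$ in the resulting $t$ coordinates. Since these coordinates take values in $\F_p$, raising a function to the $p$-th power does not increase its degree. Each term of $\tr\,T_i$ is a product of Frobenius powers of $e$ entries of $M_i$, taken along a closed sequence of indices $\alpha_0,\dots,\alpha_e=\alpha_0$. Its degree is therefore at most
\[
\sum_{k=0}^{e-1}\bigl(pa_{\alpha_{k+1}}-a_{\alpha_k}\bigr)\le e(p-1)\,b(I).
\]
Similarly, $f_j^{q-1}=\prod_{k=0}^{e-1}(f_j^{p-1})^{p^k}$ has degree at most $e(p-1)d_j$ as a function on $W$.

By \eqref{eq:indicator} and the hypothesis on $|W|=p^t$, the function $\mathbf 1_Z\prod_j(1-f_j^{q-1})$ has degree less than $t(p-1)$. Its sum over $W$ is thus zero. So the number of common zeros in $W\cap Z$ is divisible by $p$. The origin is one of them, and hence there is another.
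\end{proof}

\section{New constructions}\label{sec:construction}

In this section $G$ is a simply connected simple group, split over $\F_q$, with Frobenius map $\Phi$ and Coxeter number $h$. Fix a split maximal torus $T_0$ contained in a rational Borel subgroup $B_0$. Let $s_1,\dots,s_r$ be the simple reflections and let $w_0$ be the longest element of the Weyl group. The Coxeter element $c=s_1\cdots s_r$ has order $h$.

We write $\mathrm{pos}(B,B')$ for the relative position of two Borel subgroups. They are \textbf{opposite} if their relative position is $w_0$. Since $G$ is split, $\Phi$ preserves relative positions.

\subsection{Borel subgroups opposite to all rational ones}

\begin{lemma}[Lusztig \cite{Lus}]\label{lem:opposite}
If $\mathrm{pos}(B,\Phi B)=c$, then $B$ is opposite to every $\F_q$-rational Borel subgroup.
\end{lemma}

\begin{proof}
Let $B'$ be rational and put $w=\mathrm{pos}(B',B)$. Applying $\Phi$ gives $\mathrm{pos}(B',\Phi B)=w$ as well. Choose a gallery $B=C_0,C_1,\dots,C_r=\Phi B$ with $\mathrm{pos}(C_{i-1},C_i)=s_i$, and put $u_i=\mathrm{pos}(B',C_i)$.

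By the multiplication rule for Bruhat cells, $u_i\in\{u_{i-1},u_{i-1}s_i\}$. Moreover, $u_i=u_{i-1}$ is possible only if $u_{i-1}s_i$ is shorter than $u_{i-1}$. We have $u_0=u_r=w$, and a nonempty product of distinct simple reflections is not the identity. Hence $u_i=w$ for every $i$. It follows that $ws_i$ is shorter than $w$ for every $i$, and so $w=w_0$.
\end{proof}

\begin{lemma}\label{lem:coxeter}
There is a Borel subgroup $B$, defined over $\F_{q^h}$, with $\mathrm{pos}(B,\Phi B)=c$.
\end{lemma}

\begin{proof}
Let $\dot c\in G(\F_q)$ represent $c$. By Lang's theorem there is $g\in G$ with $\Phi(g)=g\dot c$. Put $B=gB_0g^{-1}$, a Borel subgroup containing the Coxeter torus $gT_0g^{-1}$. Then $\mathrm{pos}(B,\Phi B)=c$. Since $\Phi^h(g)=g\dot c^{\,h}\in gT_0$, we have $\Phi^hB=B$.
\end{proof}

\subsection{The external flats}

The construction does not need the weight to be minuscule. Let $\lambda$ be a nonzero dominant weight and let $V$ be the Weyl module of highest weight $\lambda$. Let $\hX$ be the cone over the orbit $X$ of the highest weight line.

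\begin{theorem}\label{thm:functional}
There is an $\F_q$-linear map
\[
\phi:V(\F_q)\longrightarrow\F_{q^h}
\]
that vanishes at no point of $\hX^\circ(\F_q)$. In particular, $X$ has an external flat of codimension at most $h$.
\end{theorem}

\begin{proof}
Take $B$ as in Lemma~\ref{lem:coxeter}. The highest weight line of $V^*$ with respect to $B$ is defined over $\F_{q^h}$, because $B$ is. Let $\phi$ be a generator of this line defined over $\F_{q^h}$, and restrict it to $V(\F_q)$.

Let $x\in\hX^\circ(\F_q)$. By Lang's theorem $G(\F_q)$ is transitive on $X(\F_q)$. Hence $x$ is a highest weight vector for some rational Borel subgroup $B'$. By Lemma~\ref{lem:opposite}, $B$ and $B'$ are opposite. With respect to the maximal torus $B\cap B'$ and the Borel subgroup $B$, the vector $x$ therefore spans the lowest weight space of $V$, while $\phi$ spans the highest weight space of $V^*$. These one-dimensional spaces are dual to each other, so $\phi(x)\ne0$.
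\end{proof}

For $G=\mathrm{SL}_n$ and $V=\bigwedge^k\F_q^n$, identify $\F_q^n$ with $\F_{q^n}$. One may then take
\[
\phi(x_1\wedge\dots\wedge x_k)=\det\bigl(x_i^{q^{j-1}}\bigr)_{1\le i,j\le k},
\]
and Theorem~\ref{thm:functional} becomes the nonvanishing of the Moore determinant on independent vectors.

\section{Optimality}\label{sec:optimal}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\phi$ be as in Theorem~\ref{thm:functional}. Write $\phi_1,\dots,\phi_h$ for its coordinates in an $\F_q$-basis of $\F_{q^h}$. These are linear forms over $\F_q$ with no common zero in $\hX^\circ(\F_q)$.

\smallskip
(i) By Lemma~\ref{lem:shift} and Proposition~\ref{prop:CW} with $m=0$, every additive subgroup of order greater than $q^{N-h}$ meets $\hX^\circ(\F_q)$. The kernel of $\phi$ misses $\hX^\circ(\F_q)$ and has order at least $q^{N-h}$. It therefore has exactly this order.

\smallskip
(ii) If $\sum d_i<h$, then $q^N>q^{N-h+\sum d_i}$. Proposition~\ref{prop:CW} with $W=V(\F_q)$ then gives a common zero in $\hX^\circ(\F_q)$.

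Suppose that $\sum d_i\ge h$. Extend the list $\phi_1,\dots,\phi_h$ to a list of length $\sum d_i$ by repeating $\phi_1$, and divide it into blocks of lengths $d_1,\dots,d_m$. Let $f_i$ be the norm form of $\F_{q^{d_i}}/\F_q$ evaluated at the $i$-th block. This is a form of degree $d_i$, and it vanishes at a rational point only if every linear form in the block does. Hence $f_1,\dots,f_m$ have no common zero in $\hX^\circ(\F_q)$.

\smallskip
(iii) Identify $V(\F_{q^2})\otimes V(\F_{q^2})$ with the space of $N\times N$ matrices by $x\otimes y\mapsto xy^\top$. The Hermitian matrices are the fixed points of the semilinear involution $x\otimes y\mapsto\bar y\otimes\bar x$, so they form an $\F_q$-structure on this space. The involution preserves the ideal of the Segre image of $X\times X$. That ideal therefore descends to $\F_q$, and by Lemma~\ref{lem:shift} it has largest shift $N^2-h$.

A nonzero $\F_q$-point of the corresponding cone is a Hermitian matrix of rank one whose column space is a point of $X(\F_{q^2})$. It has the form $\mu xx^*$ with $\mu\in\F_q^\times$ and $x\in\hX^\circ(\F_{q^2})$. The norm $\F_{q^2}^\times\to\F_q^\times$ is surjective, so $\mu$ can be absorbed into $x$. Proposition~\ref{prop:CW} now gives the upper bound $q^{N^2-h}$.

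For the construction, apply Theorem~\ref{thm:functional} over $\F_{q^2}$. This gives row vectors $\theta_1,\dots,\theta_h\in\F_{q^2}^N$ with no common zero in $\hX^\circ(\F_{q^2})$. Put
\[
\cC=\{A\in\cH_N(\F_{q^2}/\F_q):\theta_iA\theta_i^*=0\text{ for }1\le i\le h\}.
\]
Each condition is one $\F_q$-linear equation, so $|\cC|\ge q^{N^2-h}$. Since $\theta_ixx^*\theta_i^*=(\theta_ix)^{q+1}$, no matrix $xx^*$ with $x\in\hX^\circ(\F_{q^2})$ belongs to $\cC$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exceptional}]
In the half-spin module of $D_5$ and in the Albert algebra, the elements of rank one are the nonzero points of the highest weight cone, for $D_5$ and $E_6$ respectively. Theorem~\ref{thm:main}(i) gives the orders $q^{16-8}$ and $q^{27-12}$ for $2$-codes.

An element of the Albert algebra has rank $3$ exactly when its cubic norm is nonzero. The ideal generated by the norm has largest shift $3$. By Proposition~\ref{prop:CW}, an additive $3$-code has at most $q^3$ elements. Conversely, the split Albert algebra contains $M_3(\F_q)$, on which the norm is the determinant. A copy of $\F_{q^3}$ in $M_3(\F_q)$ is then a $3$-code of order $q^3$.
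\end{proof}

\section{Equivalence}\label{sec:equivalence}

We now return to $\cH_n=\cH_n(\F_{q^2}/\F_q)$. We exhibit two families of maximum additive codes in which some of the entries can be prescribed by arbitrary additive maps.

\subsection{The case $d=2$}

For $A=(a_{kl})\in\cH_n$ and $2\le i\le n$, let
\[
\pi_i(A)=(a_{kl})_{k<i,\ k<l\le n}
\]
be the list of entries above the diagonal in the first $i-1$ rows. It ranges over an $\F_q$-space $U_i$ of dimension $2\sum_{k<i}(n-k)$. For additive maps $\eta_i:U_i\to\F_q$, define
\[
\cC_\eta=\{A\in\cH_n:a_{11}=0,\ a_{ii}=\eta_i(\pi_i(A))\text{ for }2\le i\le n\}.
\]
The choice $\eta=0$ gives the familiar code of matrices with zero diagonal; see \cite{Sch18}.

\begin{proposition}\label{prop:two}
Every $\cC_\eta$ is a maximum additive $2$-code, and there are $q^{\,e\,n(n-1)(2n-1)/3}$ distinct codes of this form.
\end{proposition}

\begin{proof}
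The entries above the diagonal are free and determine the diagonal. Hence $|\cC_\eta|=q^{n(n-1)}$, which is Schmidt's bound, and the code determines $\eta$.

Suppose that $A=xx^*\in\cC_\eta$ with $x\ne0$, and let $i$ be the first index with $x_i\ne0$. The first $i-1$ rows of $A$ vanish, so the defining equations give $a_{ii}=0$. But $a_{ii}=x_i^{q+1}\ne0$. Thus $\cC_\eta$ contains no matrix of rank one.

There are $q^{e\dim U_i}$ additive maps $U_i\to\F_q$, and
\[
\sum_{i=2}^n\dim U_i=2\sum_{k=1}^{n-1}(n-k)^2=\frac{n(n-1)(2n-1)}3.
\]
This gives the count.
\end{proof}

\subsection{The case $d=n$}

Let $n=2m$, and fix a copy $K$ of $\F_{q^n}$ in $M_m(\F_{q^2})$. For an additive map $\Delta:K\to\cH_m$, define
\[
\cC_\Delta=\left\{\begin{pmatrix}0&B\\ B^*&\Delta(B)\end{pmatrix}:B\in K\right\}.
\]
Block matrices built from a spread set are a standard source of nonsingular Hermitian matrices; compare \cite{DGS,Sch18}. The point here is that the lower right block is unconstrained.

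\begin{proposition}\label{prop:full}
Every $\cC_\Delta$ is a maximum additive $n$-code, and there are $q^{\,e\,n^3/4}$ distinct codes of this form.
\end{proposition}

\begin{proof}
The determinant of the displayed matrix is $\pm(\det B)^{q+1}$, which is nonzero for $B\ne0$. The code has $q^n$ elements and determines $\Delta$. The $\F_p$-dimensions of $K$ and $\cH_m$ are $en$ and $em^2$. So there are $p^{e^2nm^2}=q^{\,e\,n^3/4}$ choices of $\Delta$.
\end{proof}

\subsection{Enumerative consequences}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
In a map $A\mapsto\mu MA^\varphi M^*$, the scalar $\mu$ is a norm and can be absorbed into $M$. An equivalence class therefore contains at most
\[
|\Aut(\F_{q^2})|\,|\GL_n(\F_{q^2})|\le 2e\,q^{2n^2}
\]
codes. Dividing the numbers in Propositions~\ref{prop:two} and~\ref{prop:full} by this quantity gives the lower bounds.

The space $\cH_n$ has dimension $en^2$ over $\F_p$. A maximum additive $n$-code has dimension $en$, and a maximum additive $2$-code has codimension $en$. In either case the code is determined by $en$ vectors in a space with $q^{n^2}$ elements. Hence there are at most $q^{\,e\,n^3}$ such codes.
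\end{proof}

For fixed $q$, the number of classes is thus $q^{\Theta(n^3)}$ in both cases. For fixed $n$ and $p$, it grows faster than every polynomial in $q$.

\begin{thebibliography}{99}

\bibitem{BK} M. Brion and S. Kumar, \emph{Frobenius Splitting Methods in Geometry and Representation Theory}, Birkh\"auser, 2005.

\bibitem{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay Rings}, revised edition, Cambridge University Press, 1998.

\bibitem{Coo} B. N. Cooperstein, External flats to varieties in $\mathrm{PG}(\bigwedge^2(V))$ over finite fields, \emph{Geom. Dedicata} 69 (1998), 223--235.

\bibitem{Del} P. Delsarte, Bilinear forms over a finite field, with applications to coding theory, \emph{J. Combin. Theory Ser. A} 25 (1978), 226--241.

\bibitem{DG} P. Delsarte and J.-M. Goethals, Alternating bilinear forms over $\mathrm{GF}(q)$, \emph{J. Combin. Theory Ser. A} 19 (1975), 26--50.

\bibitem{DGS} J.-G. Dumas, R. Gow and J. Sheekey, Rank properties of subspaces of symmetric and Hermitian matrices over finite fields, \emph{Finite Fields Appl.} 17 (2011), 504--520.

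\bibitem{Gab} E. M. Gabidulin, Theory of codes with maximum rank distance, \emph{Problems Inform. Transmission} 21 (1985), 1--12.

\bibitem{Loos} O. Loos, \emph{Jordan Pairs}, Lecture Notes in Mathematics 460, Springer, 1975.

\bibitem{Lus} G. Lusztig, Coxeter orbits and eigenspaces of Frobenius, \emph{Invent. Math.} 38 (1976), 101--159.

\bibitem{San} P. Santonastaso, The Cooperstein conjecture and additive alternating $d$-codes, arXiv:2611.22622 (2026).

\bibitem{SZ} P. Santonastaso and Y. Zhou, New maximum Hermitian $d$-codes and new invariants from skew polynomial rings, arXiv:2610.26048 (2026).

\bibitem{Sch15} K.-U. Schmidt, Symmetric bilinear forms over finite fields with applications to coding theory, \emph{J. Algebraic Combin.} 42 (2015), 635--670.

\bibitem{Sch18} K.-U. Schmidt, Hermitian rank distance codes, \emph{Des. Codes Cryptogr.} 86 (2018), 1469--1481.

\bibitem{Sch20} K.-U. Schmidt, Quadratic and symmetric bilinear forms over finite fields and their association schemes, \emph{Algebr. Comb.} 3 (2020), 161--189.

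\end{thebibliography}

\end{document}
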